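\documentclass{article}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Bias}{\mathrm{Bias}}
\newcommand{\etaf}{\eta_{\mathfrak{f}}}
\newcommand{\hn}[1]{\bigl\lVert #1\bigr\rVert_{\dot H^{1/2}}^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
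\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Linear Eigenvalue Statistics at the Cusp via Subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Riabov's central limit theorem for mesoscopic linear eigenvalue statistics of Wigner-type matrices at edges, cusps, small gaps and small local minima. The hypotheses, the range of scales, and the formulas for the bias and variance are unchanged. The only random matrix input is the local law for a single resolvent. We split off a Gaussian component of order one and show that the associated subordination function stays away from the spectrum of the remaining matrix. This fact removes the contribution of that matrix and also determines the local shape of the density. No two-body stability operator and no cancellation specific to the cusp are needed. We also derive the accompanying norm equivalences, one of which requires a correction.
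\end{abstract}

\section{Introduction}

For a large Hermitian random matrix $H$, the linear statistic $\Tr f(H)$ typically has Gaussian fluctuations of order one. In the \emph{mesoscopic} problem one takes $f(x)=g(\eta_0^{-1}(x-E_0))$, where the scale $\eta_0$ tends to zero but exceeds the eigenvalue spacing at the energy $E_0$. The limit then depends on the ensemble only through its symmetry class and the shape of the density near $E_0$. For Wigner matrices the bulk was treated on all such scales in \cite{HK}. Results at a square-root edge go back to \cite{BW}; see also \cite{AH,LSX}.

Other shapes appear when the variances $S_{jk}=\E|H_{jk}|^2$ are allowed to vary. The density $\rho$ of such a \emph{Wigner-type} matrix \cite{AEKuniv} is determined by the vector Dyson equation
\begin{equation}\label{VDE}
-\frac1{m_j(z)}=z+\sum_{k=1}^N S_{jk}m_k(z),\qquad \im z>0,\quad \im m_j(z)>0 .
\end{equation}
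It can have cubic-root cusps, arbitrarily small gaps, and small positive local minima \cite{QVE,AEK}. The bulk central limit theorem (CLT) for these matrices was proved in \cite{LLS,Rbulk} and was recently extended to correlated entries in \cite{EL}. Riabov \cite{R} settled all the singular regimes. He found a family of bias and variance functionals, indexed by $\alpha\in[-\infty,\infty]$, which runs from the bulk through the cusp to the edge.

To our knowledge, \cite{R} contains the only proof of this theorem. It expands the characteristic function in cumulants, which leads to the two-point function $\sum_a S_{xa}G_{ay}(z)G_{ya}(\zeta)$ of the resolvent $G$. The local law for this quantity is effective at a cusp only after a cancellation has been extracted from the unstable direction of $G$. The limit is then identified by perturbation theory for the operator $1-\m(z)\m(\zeta)S$, the shape analysis of \cite{AEK}, and estimates of singular integrals region by region.

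We give a proof that uses none of these steps. Let $m=N^{-1}\sum_jm_j$, fix a small constant $T>0$, and put
\[
\omega(z):=z+Tm(z).
\]
By matching three moments we may assume that $H=H_0+W_T$, where $W_t$ is a matrix Brownian motion with constant variance profile. Along the characteristics of this flow, It\^o's formula writes the statistic as the sum of a martingale, a drift, and a resolvent trace of $H_0$ at the points $\omega(z)$. The matrix $S$ does not appear in this formula, so products of two resolvents reduce to single resolvents. The drift and the quadratic variation are both given by derivatives of
\[
L(z,\zeta):=\log\frac{\omega(z)-\omega(\zeta)}{z-\zeta}.
\]
The key fact, proved in a few lines in Lemma \ref{lem:sep}, is that $\omega(z)$ stays at a distance of order one from the limiting spectrum of $H_0$. We use it twice. First, it makes the contribution of $H_0$ negligible. Second, it makes the inverse of $\omega$ analytic in a disc of fixed radius, so that every regime is read off from one Taylor expansion.

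Several ingredients are borrowed. Characteristics were used to prove mesoscopic CLTs for Dyson Brownian motion by Huang and Landon \cite{HL}, and at a regular edge by Adhikari and Huang \cite{AH}. The closest argument is that of Landon, Lopatto and Sosoe \cite{LLS}. In the bulk of a one-cut Wigner-type matrix, they decompose a statistic along the flow into a Gaussian term and a statistic on a larger scale, and they analyze the latter through the two-point function. The view of a cusp as a gap closed by a Gaussian component is used in \cite{CP,EKS}, and the flow replaces the cusp cancellation in the proof of the local law in \cite{EHR}. Our treatment of $\omega$ adapts Biane's analysis of free convolution with a semicircle \cite{Biane}, and the comparison step is the replacement method of \cite{TV,EYY}. What we add is the observation that a flow of fixed length, together with Lemma \ref{lem:sep}, leaves no model-dependent term to analyze.

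Section \ref{sec:main} states the results. Section \ref{sec:prelim} records the local law and proves the properties of $\omega$. Section \ref{sec:proof} reduces the theorems to three propositions and proves the probabilistic one. The other two, on the local shape and on the explicit formulas, are proved in Sections \ref{sec:shape} and \ref{sec:comp}. No result of \cite{R} or \cite{Rbulk} is used.

\section{Main Result}\label{sec:main}

Equation \eqref{VDE} has a unique solution $\m=(m_j)_{j=1}^N$ at each $z$ in the upper half-plane $\HH$. Each $m_j$ is the Stieltjes transform of a probability measure supported in $\{x^2\le 4\max_i\sum_kS_{ik}\}$, see \cite[Theorem 2.1]{QVE}. We write $\rho$ for the measure with Stieltjes transform $m$, and also for its density, which is continuous by Lemma \ref{lem:holder}.

\begin{Def}[Wigner-type matrices]\label{def:WT}
Let $H$ be a real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) $N\times N$ matrix whose entries on and above the diagonal are independent and centered. If $\beta=2$, the real and imaginary parts of each off-diagonal entry are independent and have equal variances. We require, with constants independent of $N$,
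\begin{gather}
c_{\inf}\le NS_{jk}\le C_{\sup},\tag{A}\label{A}\\
\E|\sqrt N H_{jk}|^p\le C_p\quad\text{for all }p\in\mathbb N,\tag{B}\label{B}\\
|m_j(z)|\le C_{\mathrm m}\quad\text{for all }z\in\HH.\tag{C}\label{C}
\end{gather}
\end{Def}

Operations on vectors are entrywise, a vector also denotes the corresponding diagonal matrix, and $\langle\mathbf x,\mathbf y\rangle:=N^{-1}\sum_j\overline{x_j}y_j$.

\begin{Def}[Reference energies]\label{def:E}
The energy $E_0$ may depend on $N$ and is of one of two types. Put $\rho_0:=\rho(E_0)$.

(a) $E_0$ is \emph{singular} if $E_0\in\supp\rho$ and $\rho_0=0$. Let $\Delta\in[0,\infty]$ be the length of the maximal interval containing $E_0$ on which $\rho$ vanishes, and let $\Delta_0:=\min\{\Delta,1\}$. Set $\widehat s=1$ or $-1$ if this gap lies to the left or to the right of $E_0$, respectively, and $\widehat s=0$ if $\Delta=0$. Define
\[
\etaf:=\max\{N^{-3/4},N^{-2/3}\Delta_0^{1/9}\},\qquad \alpha_N:=\frac{\Delta}{2\eta_0}.
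\]

(b) $E_0$ is a \emph{small local minimum} if it is a local minimum of $\rho$ with $0<\rho_0\le\rho_*$. Here $\rho_*$ is a small threshold depending only on the constants in \eqref{A}--\eqref{C}. With $\m=\m(E_0+i0)$, let
\[
F:=|\m|S|\m|,\quad \vf:=\frac{\im\m}{\rho_0|\m|},\quad \vq:=\sign(\re\m)\,\vf^2,\quad \psi:=\Bigl\langle\vq,\frac{1+F}{1-F}\,Q\vq\Bigr\rangle,
\]
where $Q$ is the orthogonal projection onto $\vf^\perp$. Define $\etaf$ and $\alpha_N$ by
\[
\int_{-\etaf}^{\etaf}\rho(E_0+x)\,\dd x=\frac1N,\qquad \alpha_N:=-\frac{2\psi\rho_0^3}{\sqrt{27}\,\pi\eta_0}.
\]
\end{Def}

We write $\hn{u}:=\iint_{\R^2}(u(x)-u(y))^2(x-y)^{-2}\,\dd x\,\dd y$. The next two statements together are Theorems 2.4 and 2.5 of \cite{R}, up to the correction in Remark \ref{rem:corr}. We refer to the arXiv version throughout.

\begin{theorem}[Mesoscopic central limit theorem]\label{th:main}
Let $H$ and $E_0$ be as in Definitions \ref{def:WT} and \ref{def:E}. Fix a real function $g\in C_c^2(\R)$ and a small $\varepsilon_0>0$, and let $N^{\varepsilon_0}\etaf\le\eta_0\le N^{-\varepsilon_0}$. Assume that $\alpha_N\to\alpha\in[-\infty,\infty]$ and, if $\alpha>0$, that $\widehat s\to s$. Then, for $f(x):=g(\eta_0^{-1}(x-E_0))$,
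\begin{equation}\label{clt}
\Tr f(H)-N\int f(x)\rho(x)\,\dd x\ \xrightarrow{\ d\ }\ \mathcal N\Bigl(\bigl(\tfrac2\beta-1\bigr)\Bias_\alpha(g),\ \tfrac1\beta\Var_\alpha(g)\Bigr),
\end{equation}
with the following functionals.
\begin{itemize}
\item[(i)] \textbf{Edge.} If $\alpha=\infty$, then $\Bias_\infty(g)=g(0)/4$ and
\[
\Var_\infty(g)=\frac1{4\pi^2}\iint_{x,y>0}\frac{(g(sx)-g(sy))^2}{(x-y)^2}\,\frac{x+y}{\sqrt{xy}}\,\dd x\,\dd y=\frac1{4\pi^2}\hn{g(sx^2)}.
\]
\item[(ii)] \textbf{Gap, cusp and local minimum.} If $\alpha$ is finite, let $\kappa:=\sign\alpha\in\{1,0,-1\}$. Then
\begin{equation}\label{var}
\Var_\alpha(g)=\frac1{4\pi^2}\iint_{x^2,y^2>\kappa}\frac{(g_\alpha(x)-g_\alpha(y))^2}{(x-y)^2}\,\mathcal K_\kappa(x,y)\,\dd x\,\dd y,
\end{equation}
\begin{equation}\label{kernel}
\mathcal K_\kappa(x,y):=6\,\frac{(xy-\kappa)\bigl(3(4x^2-\kappa)(4y^2-\kappa)+8(x^2-y^2)^2\bigr)+2xy(x-y)^2(8xy+\kappa)}{\sqrt{x^2-\kappa}\,\sqrt{y^2-\kappa}\,(4x^2+4xy+4y^2-3\kappa)^2}.
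\end{equation}
Here $g_\alpha(x)$ is $g(s\alpha(4x^3-3x-1))$, $g(x^3)$ or $g(\alpha(4x^3+3x))$ for $\kappa=1,0,-1$, respectively, and
\begin{equation}\label{bias}
\Bias_\alpha(g)=\begin{cases}
\displaystyle\frac{g_\alpha(1)+g_\alpha(-1)}4-\frac{\sqrt3}{2\pi}\int_{|x|>1}\frac{g_\alpha(x)\,\dd x}{(4x^2-1)\sqrt{x^2-1}},&\kappa=1,\\[3mm]
g(0)/3,&\kappa=0,\\[1mm]
\displaystyle\frac{\sqrt3}{2\pi}\int_\R\frac{g_\alpha(x)\,\dd x}{(4x^2+1)\sqrt{x^2+1}},&\kappa=-1.
\end{cases}
\end{equation}
\item[(iii)] \textbf{Bulk-like minimum.} If $\alpha=-\infty$, then $\Bias_{-\infty}(g)=0$ and $\Var_{-\infty}(g)=\frac1{2\pi^2}\hn{g}$.
\end{itemize}
\end{theorem}

The kernels $\mathcal K_1,\mathcal K_0,\mathcal K_{-1}$ are $\mathcal K_{\rm gap},\mathcal K_{\rm cusp},\mathcal K_{\rm min}$ of \cite{R}. In particular,
\[
\mathcal K_0(x,y)=3\sign(xy)\,\frac{x^4+y^4+2xy(x^2+y^2)}{(x^2+xy+y^2)^2}.
\]

\begin{theorem}[Size of the variance]\label{th:norm}
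Let $g_\alpha^{\rm o}$ and $g_\alpha^{\rm e}$ be the odd and even parts of $g_\alpha$, and let $r_\kappa(x):=(\frac12\sqrt{4x^2+\kappa^2}+\frac\kappa2)^{1/2}$. With $\asymp$ denoting equivalence up to universal constants,
\begin{align}
\Var_\alpha(g)&\asymp\hn{g_\alpha^{\rm o}(\sqrt{x^2+\kappa})}+\hn{g_\alpha^{\rm e}\circ r_\kappa},&&0\le\alpha<\infty,\label{norm+}\\
\Var_\alpha(g)+\int_\R\frac{g_\alpha^{\rm o}(x)^2}{\sqrt{1+x^2}}\,\dd x&\asymp\hn{g_\alpha^{\rm o}}+\hn{g_\alpha^{\rm e}\circ r_{-1}},&&-\infty<\alpha<0.\label{norm-}
\end{align}
\end{theorem}

\begin{remark}[A correction]\label{rem:corr}
In \cite{R}, relation \eqref{norm-} is stated without the integral on the left. That version holds if the constant in the lower bound for the variance may depend on $\supp g_\alpha$, but it is false with universal constants. We prove both claims at the end of Section \ref{sec:norms}. Theorem \ref{th:main} is not affected.
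\end{remark}

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Notations}
Functions on $\HH$ are extended to the lower half-plane by $u(\bar z):=\overline{u(z)}$. At a real argument they denote the boundary value from above. The constants in $\lesssim$, $\sim$ and $\OO(\cdot)$ do not depend on $N$. In Sections \ref{sec:sub}, \ref{sec:sing} and \ref{sec:min} they depend only on \eqref{A}--\eqref{C}; elsewhere they may also depend on $g$ and $\alpha$.

We write $X\prec Y$ or $X=\OO_\prec(Y)$ if $\mathbb P(|X|>N^\varepsilon Y)\le N^{-D}$ for all $\varepsilon,D>0$ and large $N$, uniformly in the parameters present. The random variables below are bounded by a power of $N$. Hence such estimates are equivalent to moment bounds and can be integrated over parameters. For $|\im z|\ge N^{-2}$ they hold simultaneously in $z$, by Lipschitz continuity and a union bound over a grid.

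\subsection{Local Law for the Resolvent}

\begin{theorem}[\cite{EKS,EHR}]\label{th:ll}
Let $H$ be a Wigner-type matrix and $G(z):=(H-z)^{-1}$. Fix $\varepsilon,C>0$. The following bounds hold uniformly in $z=E+i\eta\in\HH$ with $|z|\le C$, and depend on $H$ only through the constants in \eqref{A}--\eqref{C}.
\begin{itemize}
\item[(a)] If $N\eta\im m(z)\ge N^\varepsilon$, then $\Tr G(z)-Nm(z)\prec\eta^{-1}$ and $G_{jk}(z)-\delta_{jk}m_j(z)\prec(N\eta)^{-1/2}$.
\item[(b)] If $\dist(E,\supp\rho)\ge\varepsilon$, then $\Tr G(z)-Nm(z)\prec1$.
\end{itemize}
\end{theorem}

This is a weak form of the local law of Erd\H os, Kr\"uger and Schr\"oder \cite[Theorem 2.5]{EKS}, which is also an input of \cite{R}. For its statement on the domain in (a), see \cite[Theorem 3.2]{EHR}.

\subsection{Properties of the Subordination Function}\label{sec:sub}
Let $J$ be the matrix with all entries $1/N$. For $0\le\tau\le c_{\inf}/2$, let $\m^\tau$, $m^\tau$ and $\rho^\tau$ be defined with $S-\tau J$ in place of $S$. Uniqueness in \eqref{VDE} shows that, for $z,w\in\HH$,
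\begin{equation}\label{sub}
w=z+\tau m(z)\iff z=w-\tau m^\tau(w),\qquad\text{and then}\quad\m^\tau(w)=\m(z).
\end{equation}
Taking imaginary parts, we get for such a pair
\begin{equation}\label{less1}
\tau\int\frac{\rho^\tau(\dd x)}{|x-w|^2}=1-\frac{\im z}{\im w}<1 .
\end{equation}

\begin{lemma}\label{lem:holder}
Under \eqref{A} alone, $|m'(z)|+|(1/m_j)'(z)|\lesssim1+(\im z)^{-2/3}$ on $\HH$. Hence $m$ and $1/m_j$ extend to $\overline\HH$ and are uniformly $1/3$-H\"older continuous at distances at most one. Under \eqref{C} the same is true of $m_j$.
\end{lemma}

\begin{proof}
Take $\tau=c_{\inf}/2$, $w=z+\tau m(z)$, $\eta=\im z$ and $v=\im w$. By \eqref{sub}, \eqref{less1} and Jensen's inequality,
\begin{equation}\label{rePhi}
\re\frac{\dd z}{\dd w}=\frac\eta v+2\tau v^2\int\frac{\rho^\tau(\dd x)}{|x-w|^4}\ge\frac\eta v+\frac{2v^2}\tau\Bigl(1-\frac\eta v\Bigr)^2\gtrsim\min\{1,\eta^{2/3}\}.
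\end{equation}
Moreover, \eqref{less1} gives $N^{-1}\sum_j|(m_j^\tau)'(w)|\le1/\tau$. By the chain rule, $N^{-1}\sum_j|m_j'(z)|\lesssim1+\eta^{-2/3}$. It remains to use $(1/m_j)'=-1-(S\m')_j$.
\end{proof}

\begin{lemma}\label{lem:sep}
There is a constant $T\in(0,c_{\inf}/2]$ such that the following holds for $\omega(z):=z+Tm(z)$ and $\nu:=\rho^T$.
\begin{itemize}
\item[(i)] The matrices $S-\tau J$ satisfy \eqref{A} and \eqref{C} uniformly in $\tau\in[0,T]$.
\item[(ii)] For every $C$ there is $d_*\sim1$ with $\dist(\omega(z),\supp\nu)\ge d_*$ for all $z\in\overline\HH$, $|z|\le C$.
\item[(iii)] The principal branch of $L(z,\zeta):=\log\frac{\omega(z)-\omega(\zeta)}{z-\zeta}$ is holomorphic on $(\mathbb C\setminus\R)^2$, and $|\im L|<\pi/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Condition \eqref{A} is clear. Let $w\in\HH$ and $\widetilde w:=w+i\sqrt\tau$. Since $\tau|m^\tau(\widetilde w)|\le\tau/\im\widetilde w<\im\widetilde w$, relation \eqref{sub} shows that $\m^\tau(\widetilde w)$ is a value of $\m$. Lemma \ref{lem:holder}, applied to $S-\tau J$, gives $|1/m_j^\tau(w)|\ge1/C_{\rm m}-\OO(\tau^{1/6})$. This proves \eqref{C} if $T$ is small.

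(ii) By continuity we may take $z\in\HH$. From \eqref{VDE} and \eqref{C} we have $|m_j(z)|\sim1$. The vector $\mathbf v:=\im\m(z)$ satisfies
\begin{equation}\label{imVDE}
\mathbf v=|\m(z)|^2(\im z+S\mathbf v),
\end{equation}
so its entries are mutually comparable by \eqref{A}. Entrywise, $S-TJ\le(1-2c)S$ with $c:=T/(2C_{\sup})$. By (i), Lemma \ref{lem:holder} and \eqref{sub}, there is $d_*\sim1$ such that $|\m^T(w)|^2\le(1+c)|\m(z)|^2$ for all $w\in\HH$ with $|w-\omega(z)|<d_*$. The matrix $K:=|\m^T(w)|^2(S-TJ)$ has positive entries, and it therefore satisfies
\[
K\mathbf v\le(1-c)\mathbf v,\qquad \im\m^T(w)=|\m^T(w)|^2\im w+K\im\m^T(w).
\]
Evaluating the second relation at an index that maximizes $\im m^T_j(w)/v_j$, we obtain $\im\m^T(w)\lesssim\im w$. Thus $\nu$ has no mass within distance $d_*$ of $\omega(z)$.

(iii) By \eqref{sub},
\[
\frac{z-\zeta}{\omega(z)-\omega(\zeta)}=1-T\int\frac{\nu(\dd x)}{(x-\omega(z))(x-\omega(\zeta))}.
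\]
The right side has positive real part by \eqref{less1} and the Cauchy--Schwarz inequality.
\end{proof}

We fix this $T$ and write
\[
\Phi(w):=w-Tm^T(w),\qquad w_0:=\omega(E_0)=u_0+iv_0,\qquad v_0=\pi T\rho_0 .
\]
Thus $\Phi\circ\omega$ is the identity. We take $C$ in Lemma \ref{lem:sep} with $\supp\rho\subset[-C,C]$, and require $\pi T\rho_*\le d_*/8$. Then
\begin{equation}\label{far}
\dist(u_0,\supp\nu)\ge 7d_*/8 .
\end{equation}

\section{Proof of the Main Result}\label{sec:proof}

The density $\rho$ is even, because $\m(-\bar z)=-\overline{\m(z)}$. Replacing $(H,E_0,g(x))$ by $(-H,-E_0,g(-x))$ if necessary, we assume from now on that $s=1$ when $\alpha>0$. The regime is encoded by the polynomial
\begin{equation}\label{P}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
&\alpha=\infty&0<\alpha<\infty&\alpha=0&-\infty<\alpha<0&\alpha=-\infty\\\hline
P(h)&-h^2&-\frac\alpha2(h^3-3h+2)&-\frac18h^3&\frac\alpha2(h^3+3h)&h
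\end{array}
\end{equation}
Theorems \ref{th:main} and \ref{th:norm} follow at once from the next three propositions.

\begin{prop}[Local shape]\label{prop:shape}
For $z\in\HH$, the equation $P(h)=z$ has exactly one solution $h(z)\in\HH$. There are $N$-dependent $\ell>0$ and $w_*\in\overline\HH$ such that
\begin{equation}\label{hN}
h_N(z):=\frac{\omega(E_0+\eta_0z)-w_*}{\ell}\longrightarrow h(z)\qquad\text{locally uniformly on }\HH.
\end{equation}
Here $w_*$ is real if $\alpha>-\infty$, and $\im w_*/\ell\to\infty$ if $\alpha=-\infty$. Moreover,
\begin{equation}\label{meso}
N\eta_0\im m(E_0+i\eta_0)\gtrsim N^{\varepsilon_0}.
\end{equation}
\end{prop}

The function $h$ extends continuously to $\R$, since its cluster set at a real point $E$ is connected and lies in the finite set $P^{-1}(E)$. The derivative $h'=1/P'(h)$ extends to all but finitely many real points.

\begin{prop}[Gaussian limit]\label{prop:clt}
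The convergence \eqref{clt} holds with $\Bias_\alpha(g)$ and $\Var_\alpha(g)$ replaced by
\begin{equation}\label{BV}
\mathcal B:=-\frac1{2\pi}\int_\R g'(x)\arg h'(x)\,\dd x,\qquad\mathcal V:=\frac1{\pi^2}\iint_{\R^2}g'(x)g'(y)\Gamma(x,y)\,\dd x\,\dd y,
\end{equation}
where $\Gamma(x,y):=\log\Bigl|\dfrac{h(x)-\overline{h(y)}}{h(x)-h(y)}\Bigr|$ if $\alpha>-\infty$, and $\Gamma(x,y):=-\log|x-y|$ if $\alpha=-\infty$.
\end{prop}

\begin{prop}[Explicit formulas]\label{prop:form}
We have $\mathcal B=\Bias_\alpha(g)$ and $\mathcal V=\Var_\alpha(g)$, and the relations \eqref{norm+} and \eqref{norm-} hold.
\end{prop}

The bias thus measures the turning of the curve $h(\R)$. The kernel $\Gamma$ is the Green function of $\HH$ along this curve, as in the Gaussian free field description of global fluctuations \cite{Bor}. In the rest of this section we deduce Proposition \ref{prop:clt} from Proposition \ref{prop:shape}.

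\subsection{Reduction to Resolvents}
Put $\delta:=\varepsilon_0/4\le1/4$. Let $\chi\in C_c^\infty(-1,1)$ be real, even and equal to one near zero, and set
\[
\widetilde g(x+iy):=(g(x)+iyg'(x))\chi(y),\qquad\widetilde f(z):=\widetilde g(\eta_0^{-1}(z-E_0)).
\]
Then $|\bar\partial\widetilde g(z)|\lesssim|\im z|$, and the Helffer--Sj\"ostrand formula reads $f(x)=\pi^{-1}\int\bar\partial\widetilde f(z)(x-z)^{-1}\dd^2z$. For a Hermitian matrix $A$, define the real number
\[
Z(A):=\int\bigl[\Tr(A-z)^{-1}-Nm(z)\bigr]\dd\mu(z),\qquad\dd\mu(z):=\frac1\pi\,\bar\partial\widetilde f(z)\,\mathbf 1_{|\im z|\ge N^{-\delta}\eta_0}\,\dd^2z .
\]
The left side of \eqref{clt} differs from $Z(H)$ by
\begin{equation}\label{strip}
-\frac1\pi\int_\R f''(E)\int_0^{N^{-\delta}\eta_0}\eta\im[\Tr G-Nm](E+i\eta)\,\dd\eta\,\dd E=\OO_\prec(N^{-\delta}).
\end{equation}
Indeed, $\lVert f''\rVert_1\lesssim\eta_0^{-1}$, and the inner integrand is $\OO_\prec(1)$. To see the latter, fix $\varepsilon>0$ and note that $\eta\im m$ and $\eta\im\Tr G$ are positive and increasing in $\eta$. Define $\eta_1$ by $N\eta_1\im m(E+i\eta_1)=N^\varepsilon$. Theorem \ref{th:ll}(a) covers $\eta\ge\eta_1$, and by monotonicity it gives the bound $\OO_\prec(N^\varepsilon)$ for $\eta<\eta_1$.

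Let $\Omega:=\{z:|z-E_0|<C\eta_0,\ |\im z|>\frac12N^{-\delta}\eta_0\}$, where $C$ is so large that $\Omega$ contains the open disc of radius $|\im z|/2$ around each $z\in\supp\mu$. Since $\int|\im z|^{-1}\dd|\mu|\lesssim1$, Cauchy's estimate gives
\begin{equation}\label{cauchy}
\Bigl|\int u'(z)\,\dd\mu(z)\Bigr|\lesssim\sup_\Omega|u|\qquad\text{for $u$ holomorphic on $\Omega$.}
\end{equation}
Before applying this bound we may subtract a different constant from $u$ in each half-plane. For $z\in\Omega$ and real $x$ we have $|x-z|\lesssim|x-E_0-i\eta_0|$. Comparing Poisson kernels and using \eqref{meso}, we find
\begin{equation}\label{above}
N\im z\,\im m(z)\gtrsim N^{\varepsilon_0-2\delta}=N^{2\delta},\qquad z\in\Omega .
\end{equation}

\subsection{Adding a Gaussian Component}
Let $W_t$ be a matrix Brownian motion in the symmetry class of $H$, with independent entries on and above the diagonal, and with $\E|(W_t)_{jk}|^2=t/N$ for \emph{all} $j,k$. If $\beta=2$, the real and imaginary parts of the off-diagonal entries are i.i.d.

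A centered variable with two values $a>0>-b$ has variance $ab$ and third moment $ab(a-b)$. Thus any variance of order one and any bounded third moment can be realized with bounded $a,b$. We can therefore choose a matrix $H_0$, independent of $W$ and with independent coordinates of size $\OO(N^{-1/2})$, such that for
\[
H_t:=H_0+W_t,\qquad0\le t\le T,
\]
each real coordinate of $H_T$ has the same first three moments as that of $H$. The variance matrix of $H_t$ is $S-(T-t)J$. By Lemma \ref{lem:sep}(i), the local law applies to $H_t$ uniformly in $t$. Define
\[
z_t:=z+(T-t)m(z),\qquad G_t(z):=(H_t-z_t)^{-1},\qquad D_t(z):=\Tr G_t(z)-Nm(z).
\]

\begin{lemma}\label{lem:est}
Uniformly in $z,\zeta\in\Omega$, $t\in[0,T]$ and $j,k$, with $\pm$ the sign of $\im z$,
\begin{gather}
G_t(z)_{jk}=\delta_{jk}m_j(E_0\pm i0)+\OO_\prec(N^{-\delta}),\label{entry}\\
\frac1N\int_0^T|D_t(z)|^2\,\dd t\prec N^{-2\delta},\qquad\frac1N\int_0^T\Tr G_t(z)G_t(\zeta)\,\dd t=L(z,\zeta)+\OO_\prec(N^{-2\delta}).\label{traces}
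\end{gather}
\end{lemma}

\begin{proof}
We have $\m^{T-t}(z_t)=\m(z)$ and $|\im z_t|\ge|\im z|$. By \eqref{above} and Harnack's inequality, Theorem \ref{th:ll}(a) applies to $H_t$ on the disc of radius $|\im z_t|/2$ around $z_t$. Together with $N|\im z|\gtrsim N^{2\delta}$ and the H\"older continuity of $m_j$, this gives \eqref{entry}. It also gives
\[
D_t(z)\prec\frac1{|\im z_t|},\qquad\Tr G_t(z)G_t(\zeta)-N\frac{m(z)-m(\zeta)}{z_t-\zeta_t}=\frac{D_t(z)-D_t(\zeta)}{z_t-\zeta_t}\prec\frac1{|\im z_t\,\im\zeta_t|}.
\]
For the last bound, assume $|\im z_t|\ge|\im\zeta_t|$. Use the triangle inequality if $|z_t-\zeta_t|\ge|\im z_t|/4$, and Cauchy's estimate on the disc otherwise. Now \eqref{traces} follows from the Cauchy--Schwarz inequality and
\[
\int_0^T\frac{\dd t}{N(\im z_t)^2}\le\frac1{N\im z\,\im m(z)}\lesssim N^{-2\delta},\qquad\frac{m(z)-m(\zeta)}{z_t-\zeta_t}=-\partial_t\log\frac{z_t-\zeta_t}{z-\zeta}.\qedhere
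\]
\end{proof}

\begin{lemma}\label{lem:gft}
For every $\lambda\in\R$ we have $\E e^{i\lambda Z(H)}-\E e^{i\lambda Z(H_T)}\to0$.
\end{lemma}

\begin{proof}
Take $H$ and $H_T$ independent, and exchange their at most $N^2$ real coordinates one at a time. Two consecutive matrices have the form $A+\xi V$ and $A+\xi'V$. Here $A$ is independent of $\xi,\xi'$, and $V$ has at most two non-zero entries, of modulus one. Both matrices are of Wigner type with variance matrix $S$.

Let $R_x(z):=(A+xV-z)^{-1}$. Then $R_\xi$ satisfies \eqref{entry}, by the same proof. Since $\xi\prec N^{-1/2}$, the identity $R_x=R_\xi-(x-\xi)R_\xi VR_x$ extends \eqref{entry} to $R_x$, simultaneously for all $|x|\le N^{-1/4}$. Hence $\Tr(R_xV)^k$ is constant on each half of $\Omega$ up to $\OO_\prec(N^{-\delta})$. By \eqref{cauchy},
\[
\partial_x^kZ(A+xV)=(-1)^k(k-1)!\int\partial_z\Tr(R_xV)^k\,\dd\mu=\OO_\prec(N^{-\delta}),\qquad1\le k\le4 .
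\]
So the fourth derivative of $x\mapsto e^{i\lambda Z(A+xV)}$ is $\OO_\prec(N^{-\delta})$ on $|x|\le N^{-1/4}$, and it is bounded by a power of $N$ everywhere. Expand this function to third order at $x=0$. As three moments of $\xi$ and $\xi'$ agree, \eqref{B} shows that each exchange changes the expectation by $\OO(N^{-2-\delta/2})$.
\end{proof}

\subsection{The Characteristic Flow. Proof of Proposition \ref{prop:clt}}
By \eqref{strip} and Lemma \ref{lem:gft}, it suffices to find the limit law of $Z(H_T)$. Let $z_t':=\partial_zz_t$ and
\[
Z_t:=\int z_t'D_t(z)\,\dd\mu(z),\qquad\text{so that}\quad Z_T=Z(H_T).
\]

\emph{Step 1: the initial value.} At $t=0$ we have $z_t=\omega(z)$, and $\omega(z)=w_0+o(1)$ on $\Omega\cap\HH$. By \eqref{far} and Theorem \ref{th:ll}(b) for $H_0$, we get $D_0\prec1$ on $\Omega$. Lemma \ref{lem:holder} then gives
\begin{equation}\label{initial}
Z_0\prec\int|\im z|^{-2/3}\,\dd|\mu|\lesssim\eta_0^{1/3}.
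\end{equation}

\emph{Step 2: It\^o's formula.} Let $\gamma:=2/\beta-1$. The covariation of $W$ is given by
\[
\dd W\,A\,\dd W=N^{-1}\bigl(\Tr A+\gamma(A^{\mathsf t}-\operatorname{diag}A)\bigr)\dd t .
\]
Since $\partial_tz_t=-m(z)$, and $G_t$ is symmetric when $\gamma=1$,
\[
\dd D_t=-\Tr[G_t^2\,\dd W_t]+\frac1N\Bigl(D_t\Tr G_t^2+\gamma\Tr G_t^3-\gamma\sum_j(G_t^2)_{jj}(G_t)_{jj}\Bigr)\dd t .
\]
We have $\partial_tz_t'=-m'$, $\partial_zG_t=z_t'G_t^2$ and $\partial_zD_t=z_t'\Tr G_t^2-Nm'$. Therefore the drift of $z_t'D_t$ is a derivative in $z$:
\begin{equation}\label{ito}
\dd(z_t'D_t)=-\Tr[\partial_zG_t\,\dd W_t]+\frac1{2N}\,\partial_z\Bigl(D_t^2+\gamma\Tr G_t^2-\gamma\sum_j(G_t)_{jj}^2\Bigr)\dd t .
\end{equation}
Integrate this over $t$ and against $\mu$. By \eqref{cauchy} and Lemma \ref{lem:est}, only the middle term of the drift survives:
\begin{equation}\label{decomp}
Z_T=Z_0+M_T+\gamma\mathcal B_N+\OO_\prec(N^{-\delta}),\qquad\mathcal B_N:=\frac12\int\partial_z\bigl[L(z,z)\bigr]\dd\mu(z).
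\end{equation}
Here $M$ is the real martingale with $M_0=0$ and $\dd M_t=-\Tr[A_t\,\dd W_t]$, where $A_t:=\int\partial_zG_t\,\dd\mu$. By \eqref{cauchy} and \eqref{entry}, $(A_t)_{jj}\prec N^{-\delta}$. Using \eqref{traces}, and \eqref{cauchy} in both variables, we obtain
\begin{equation}\label{qv}
\begin{gathered}
\langle M\rangle_T=\frac1N\int_0^T\Bigl(\frac2\beta\Tr A_t^2-\gamma\sum_j(A_t)_{jj}^2\Bigr)\dd t=\frac1\beta\mathcal V_N+\OO_\prec(N^{-2\delta}),\\
\mathcal V_N:=2\iint\partial_z\partial_\zeta L(z,\zeta)\,\dd\mu(z)\,\dd\mu(\zeta).
\end{gathered}
\end{equation}
If the quadratic variations of continuous martingales started at zero converge in probability to a constant, their terminal values converge in law to the centered Gaussian with that variance. In view of \eqref{initial}--\eqref{qv}, it remains to prove that $\mathcal B_N\to\mathcal B$ and $\mathcal V_N\to\mathcal V$.

\emph{Step 3: the limit.} Put $L_N(z,\zeta):=L(E_0+\eta_0z,E_0+\eta_0\zeta)$. If $\alpha>-\infty$, then by \eqref{hN}, locally uniformly on $(\mathbb C\setminus\R)^2$,
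\[
L_N(z,\zeta)-\log\frac{\ell}{\eta_0}\longrightarrow L_\infty(z,\zeta):=\log\frac{h(z)-h(\zeta)}{z-\zeta}.
\]
If $\alpha=-\infty$, the same holds for $z,\zeta$ in a common half-plane, where $L_\infty=0$. For opposite half-planes we have instead $L_N-\log(2\im w_*/\eta_0)\to L_\infty:=\log(\pm i/(z-\zeta))$, with $\pm$ the sign of $\im z$. In all cases the derivatives converge. Since $|\im L_N|<\pi/2$, the gradient estimate for bounded harmonic functions and Cauchy's estimate give
\begin{equation}\label{dom}
\bigl|\partial_z[L_N(z,z)]\bigr|\lesssim|\im z|^{-1},\qquad|\partial_z\partial_\zeta L_N(z,\zeta)|\lesssim|\im z\,\im\zeta|^{-1}.
\end{equation}
As $|\bar\partial\widetilde g(z)|\lesssim|\im z|$, dominated convergence yields
\[
\mathcal B_N\to\frac1{2\pi}\int\bar\partial\widetilde g(z)\,\partial_z\log h'(z)\,\dd^2z,\qquad
\mathcal V_N\to\frac2{\pi^2}\iint\bar\partial\widetilde g(z)\,\bar\partial\widetilde g(\zeta)\,\partial_z\partial_\zeta L_\infty\,\dd^2z\,\dd^2\zeta .
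\]
For $u$ holomorphic off $\R$ and small $y>0$, Stokes' theorem and an integration by parts give
\[
\frac1\pi\int_{|\im z|>y}\bar\partial\widetilde g\,u'\,\dd^2z=-\frac1{2\pi i}\sum_\pm\pm\int_\R\bigl(g'(x)\pm iyg''(x)\bigr)u(x\pm iy)\,\dd x .
\]
We apply this in each variable and let $y\to0$. The function $\log h'$ has bounded imaginary part and is $\OO(|\log y|)$ by \eqref{dom}, so the first limit equals $\mathcal B$. On bounded sets $|z-\zeta|\lesssim|h(z)-h(\zeta)|\lesssim1$, because $P\circ h$ is the identity. Hence $|L_\infty|\lesssim1+\bigl|\log|\re z-\re\zeta|\bigr|$ there, and the second limit equals
\[
\frac1{\pi^2}\iint g'(x)g'(y)\re\bigl[L_\infty(x+i0,y-i0)-L_\infty(x+i0,y+i0)\bigr]\dd x\,\dd y=\mathcal V .
\]
This proves Proposition \ref{prop:clt}.\qed

\section{The Local Shape}\label{sec:shape}

The possible shapes of $\rho$ were classified in \cite{QVE,AEK}. What we need follows directly from \eqref{far}. The function $\Phi$ is analytic and bounded on $|w-u_0|\le d_*/2$, with real Taylor coefficients:
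\begin{equation}\label{taylor}
\Phi(u_0+u)=\Phi(u_0)+\Phi'(u_0)u-au^2-bu^3+\OO(|u|^4),\qquad b=T\int\frac{\nu(\dd x)}{(x-u_0)^4}\sim1,
\end{equation}
where $|a|\lesssim1$. By continuity, $\Phi(w_0)=E_0$.

\subsection{Singular Points}\label{sec:sing}

\begin{lemma}\label{lem:sing}
If $E_0$ is singular, then $\Phi(u_0+u)=E_0-au^2-bu^3+\OO(|u|^4)$, with $\sign a=\widehat s$ and $|a|^3\sim\Delta_0$. For small $|a|$ we have $\Delta=\frac{4|a|^3}{27b^2}(1+\OO(|a|))$.
\end{lemma}

\begin{proof}
Let $\mathcal U:=\{u\in\R\setminus\supp\nu:\Phi'(u)>0\}$. We claim that $\omega$ and $\Phi$ are mutually inverse bijections between $\R\setminus\supp\rho$ and $\mathcal U$. On $\R\setminus\supp\rho$ the function $\omega$ is real, has positive derivative, and avoids $\supp\nu$ by Lemma \ref{lem:sep}(ii). Thus it maps into $\mathcal U$. Conversely, if $u\in\mathcal U$, then $\Phi(u+iy)\in\HH$ for small $y>0$, and \eqref{sub} gives $\omega(\Phi(u))=u\in\R$. Hence $\rho$ vanishes on the open set $\Phi(\mathcal U)$, which proves the claim.

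Here $w_0=u_0$, and $\Phi'(u_0)\ge0$ by \eqref{less1}. Since $E_0\in\supp\rho$, the claim forces $\Phi'(u_0)=0$. It also shows that the gap at $E_0$ is the image of the component of $\mathcal U$ ending at $u_0$, if there is one. Now
\[
\Phi'(u_0+u)=-u\bigl(2a+3bu+\OO(u^2)\bigr).
\]
If $a=0$, there is no such component. Otherwise it lies on the side $au<0$. For small $|a|$ its other endpoint is at $u=-\frac{2a}{3b}(1+\OO(|a|))$, and substituting this into $\Phi$ gives the formula for $\Delta$. For $|a|\gtrsim1$ we have $\Phi'(u_0+u)\gtrsim|u|$ on an interval of length of order one, so $\Delta\gtrsim1$.
\end{proof}

\subsection{Small Local Minima}\label{sec:min}

\begin{lemma}\label{lem:min}
If $E_0$ is a small local minimum and $\rho_*$ is small enough, then $\Phi'(w_0)$ is positive, $\Phi'(w_0)\sim v_0^2$, and
\[
\Phi(u_0+u)=E_0-b(u^3+v_0^2u)+\OO(v_0^4+|u|^4),\qquad\psi=\pi^4T^3b+\OO(\rho_0)\sim1 .
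\]
\end{lemma}

\begin{proof}
Since $\im\Phi(w_0)=0$ and all Taylor coefficients are real, $\Phi'(u_0)=-bv_0^2+\OO(v_0^4)$. Hence
\[
\Phi'(w_0)=2bv_0^2-2iav_0+\OO(v_0^3)\ne0 .
\]
So $\omega$ and $\m=\m^T\circ\omega$ continue analytically across $E_0$. Because $\rho'(E_0)=0$, the number $1/\Phi'(w_0)=1+Tm'(E_0)$ is real. It follows that $a=\OO(v_0^2)$, and then that $\Phi(u_0)=E_0+\OO(v_0^4)$. This proves the claims about $\Phi$, and shows that $m':=m'(E_0)$ is real with
\begin{equation}\label{m'1}
\pi^2/m'=2\pi^4T^3b\,\rho_0^2+\OO(\rho_0^3).
\end{equation}

To identify $\psi$, we compute $m'$ again from \eqref{VDE}, by a special case of the perturbation argument in \cite{QVE,AEK}. All vectors are evaluated at $E_0$. By \eqref{imVDE}, $F\vf=\vf$ and $f_j\sim1$. For a small constant $c>0$, the matrix $(F_{jk}-cf_jf_k/N)$ has positive entries and Perron eigenvector $\vf$, and it agrees with $F$ on $\vf^\perp$. Hence $\lVert FQ\rVert\le1-c\langle\vf,\vf\rangle$, and $(1-F)^{-1}Q$ is bounded. Differentiating \eqref{VDE}, we find for $\vy:=\pi\m'/(m'|\m|)$ that
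\begin{equation}\label{yeq}
(1-F)\vy=\frac\pi{m'}|\m|+\Bigl(1-\frac{|\m|^2}{\m^2}\Bigr)\vy,\qquad1-\frac{|\m|^2}{\m^2}=2i\rho_0\frac{\vq}{\vf}+2\rho_0^2\vf^2+\OO(\rho_0^3).
\end{equation}
Write $\vy=\lambda\vf+Q\vy$. As $\langle|\m|,\vy\rangle=\pi=\langle|\m|,\vf\rangle$, we have $\lambda=1+\OO(\lVert Q\vy\rVert)$. Applying $Q$ to \eqref{yeq} gives $\lVert Q\vy\rVert\lesssim\rho_0(1+\lVert Q\vy\rVert)$. Therefore
\[
\lambda=1+\OO(\rho_0),\qquad Q\vy=2i\rho_0(1-F)^{-1}Q\vq+\OO(\rho_0^2).
\]
Pairing \eqref{yeq} with $\vf$ now yields
\[
\pi^2/m'=-2i\rho_0\lambda\langle\vq,\vf\rangle+4\rho_0^2\langle\vq,(1-F)^{-1}Q\vq\rangle-2\rho_0^2\langle\vq,\vq\rangle+\OO(\rho_0^3).
\]
By \eqref{m'1}, the real number $\langle\vq,\vf\rangle$ must be $\OO(\rho_0)$, so $\langle\vq,\vq\rangle=\langle\vq,Q\vq\rangle+\OO(\rho_0^2)$. Taking real parts gives $\pi^2/m'=2\psi\rho_0^2+\OO(\rho_0^3)$. Comparison with \eqref{m'1} finishes the proof.
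\end{proof}

\subsection{Proof of Proposition \ref{prop:shape}}
Choose $w_*$ and $\ell$ as in the following table. Its last column follows from $\alpha_N\to\alpha$ and Lemmas \ref{lem:sing} and \ref{lem:min}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
&w_*&\ell&\\\hline
\alpha=\infty&u_0&(\eta_0/a)^{1/2}&\ell=o(a)\\
0<\alpha<\infty&u_0-\ell&a/(3b)&2b\ell^3/\eta_0\to\alpha\\
\alpha=0&u_0&(\eta_0/(8b))^{1/3}&|a|+v_0=o(\ell)\\
-\infty<\alpha<0&u_0&v_0/\sqrt3&2b\ell^3/\eta_0\to|\alpha|\\
\alpha=-\infty&w_0&\eta_0/\Phi'(w_0)&\ell=o(v_0)
\end{array}
\]
The expansions in the two lemmas show that
\[
P_N(h):=\eta_0^{-1}\bigl(\Phi(w_*+\ell h)-E_0\bigr)\longrightarrow P(h)\qquad\text{locally uniformly on }\mathbb C .
\]
In the last row we used that $\Phi''=\OO(v_0)$ on $|w-w_0|\le v_0$.

Let $z\in\HH$. The equation $P(h)=z$ has a root in $\HH$. This is trivial for $\alpha=-\infty$; in the other cases the roots are non-real and sum to zero. Fix such a root $h$, and let $z_N\to z$. By Hurwitz's theorem there are $\widetilde h_N\to h$ with $P_N(\widetilde h_N)=z_N$. Since $w_*+\ell\widetilde h_N\in\HH$ for large $N$, relation \eqref{sub} gives $\widetilde h_N=h_N(z_N)$. This proves both the uniqueness of the root and \eqref{hN}.

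For \eqref{meso}, observe that $\eta_0=o(\im w_*+\ell)$ in every row, so that
\[
T\im m(E_0+i\eta_0)=\im w_*+\ell\im h_N(i)-\eta_0\gtrsim\im w_*+\ell .
\]
If $\alpha=\infty$, then $\ell\sim\eta_0^{1/2}\Delta_0^{-1/6}$, and \eqref{meso} follows from $\etaf\ge N^{-2/3}\Delta_0^{1/9}$. In all other cases $\im w_*+\ell\gtrsim\rho_0+\eta_0^{1/3}$, so it suffices to check that $N\etaf(\rho_0+\etaf^{1/3})\gtrsim1$. At a singular point this follows from $\etaf\ge N^{-3/4}$. At a local minimum it follows from the definition of $\etaf$ and the H\"older continuity of $\rho$.\qed

\section{Computation of the Bias and the Variance}\label{sec:comp}

It remains to prove Proposition \ref{prop:form}, which no longer involves $N$. Let $E$ be real. If $P(h)=E$ has a root in $\HH$, then this root is $h(E)$, by continuity of roots and uniqueness. Otherwise $h(E)$ is real. On intervals where $h$ is real we have $\arg h'=0$, because $|\arg h'|\le\pi/2$ by Lemma \ref{lem:sep}(iii).

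For $\alpha=\infty$ we have $h(z)=i\sqrt z$, and for $\alpha=-\infty$ we have $h(z)=z$. For finite $\alpha$ and $x^2>\kappa$, put
\[
k(x):=x+i\sqrt3\sqrt{x^2-\kappa},\qquad p(x):=4x^3-3\kappa x,\qquad\text{so that}\quad k^3-3\kappa k=-2p .
\]
Then $E(x):=P(k(x))$ equals $\alpha(p(x)-1)$, $x^3$ or $|\alpha|p(x)$ for $\kappa=1,0,-1$, respectively, and $h(E(x))=k(x)$. The function $E(x)$ is increasing. Its range is $\R$ if $\alpha<0$, and otherwise it omits only $[-2\alpha,0]$, where $h$ is real. Finally, $g(E(x))$ is $g_\alpha(x)$ for $\alpha\ge0$ and $g_\alpha(-x)$ for $\alpha<0$. All formulas to be proved are invariant under this reflection, so we ignore it.

\subsection{The Bias}
For $\alpha=-\infty$ we have $\arg h'=0$, so $\mathcal B=0$. For $\alpha=\infty$ we have $\arg h'(x)=\frac\pi2\mathbf 1_{x>0}$, so $\mathcal B=g(0)/4$. For finite $\alpha$, the substitution $E=E(x)$ gives
\[
\mathcal B=-\frac1{2\pi}\int_{x^2>\kappa}g_\alpha'(x)\vartheta(x)\,\dd x,\qquad\vartheta(x):=\arg k'(x)=\arctan\frac{\sqrt3\,x}{\sqrt{x^2-\kappa}}.
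\]
The boundary values are $\vartheta(\pm1)=\pm\pi/2$ for $\kappa=1$ and $\vartheta(\pm0)=\pm\pi/3$ for $\kappa=0$, and
\[
\vartheta'(x)=-\frac{\sqrt3\,\kappa}{(4x^2-\kappa)\sqrt{x^2-\kappa}}.
\]
Integration by parts yields \eqref{bias}.

\subsection{The Variance}
For finite $\alpha$ we make the same substitution in \eqref{BV}. From now on $\Gamma$ denotes the kernel in the new variables, extended by zero outside $\{x^2,y^2>\kappa\}$. Thus $\pi^2\mathcal V=\iint\varphi'(x)\varphi'(y)\Gamma(x,y)\,\dd x\,\dd y$, where $\varphi=g_\alpha$ for finite $\alpha$ and $\varphi=g$ otherwise. We first compute
\[
\mathcal K(x,y):=-2(x-y)^2\partial_x\partial_y\Gamma(x,y).
\]
For $\alpha=-\infty$ we get $\mathcal K=2$. For $\alpha=\infty$ we have $\Gamma=\mathbf 1_{x,y>0}\log\frac{\sqrt x+\sqrt y}{|\sqrt x-\sqrt y|}$, so $\mathcal K=\mathbf 1_{x,y>0}\frac{x+y}{\sqrt{xy}}$. For finite $\alpha$, write $X=\sqrt{x^2-\kappa}$, $Y=\sqrt{y^2-\kappa}$ and $n=2x^2+2y^2-xy-3\kappa$. Then
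\[
\Gamma=\frac12\log\frac{n+3XY}{n-3XY},\qquad n^2-9X^2Y^2=(x-y)\bigl(p(x)-p(y)\bigr).
\]
Differentiating twice,
\[
\partial_x\Gamma=-\frac{3Y(2x^2+2xy-\kappa)}{X(p(x)-p(y))},\qquad-\partial_x\partial_y\Gamma=\frac{3\,\Pi(x,y)}{XY(p(x)-p(y))^2},
\]
where
\begin{align*}
\Pi(x,y)={}&8xy(x^4+2x^3y+2xy^3+y^4)-\kappa(8x^4+10x^3y+36x^2y^2+10xy^3+8y^4)\\
&+3\kappa^2(4x^2+xy+4y^2)-3\kappa^3 .
\end{align*}
This is the numerator in \eqref{kernel}, expanded in powers of $\kappa$. Since $p(x)-p(y)=(x-y)(4x^2+4xy+4y^2-3\kappa)$, we conclude that $\mathcal K=\mathcal K_\kappa$ on $\{x^2,y^2>\kappa\}$. Note that $|\mathcal K_\kappa|\lesssim(|\kappa|+|xy|)/(XY)$.

In every case $\mathcal K$ is locally integrable, and $\Gamma$ is continuous and piecewise smooth off the diagonal. Let $\supp\varphi\subset(-R,R)$. Insert $(\varphi(y)-\varphi(x))^2=2\iint_{x<u<v<y}\varphi'(u)\varphi'(v)\,\dd u\,\dd v$ and apply Fubini's theorem to get
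\begin{multline*}
\frac14\iint_{[-R,R]^2}\frac{(\varphi(x)-\varphi(y))^2}{(x-y)^2}\,\mathcal K(x,y)\,\dd x\,\dd y\\
=2\iint_{u<v}\varphi'(u)\varphi'(v)\bigl[\Gamma(u,v)-\Gamma(u,R)-\Gamma(-R,v)+\Gamma(-R,R)\bigr]\dd u\,\dd v .
\end{multline*}
As $R\to\infty$, the last three terms in the bracket are constant in $u,v\in\supp\varphi$ up to $o(1)$. Constants do not contribute, since $\int\varphi'=0$. So the right side tends to $\pi^2\mathcal V$, while the integral on the left converges absolutely. This proves $\mathcal V=\Var_\alpha(g)$. The second expression for $\Var_\infty$ follows from the substitution $(x,y)\mapsto(x^2,y^2)$.

\subsection{Equivalence of Norms}\label{sec:norms}
Let $\alpha$ be finite. Since $\Gamma(-x,-y)=\Gamma(x,y)$, the odd and even parts of $g_\alpha$ contribute separately to $\mathcal V$. Let $\varphi$ be one of them, and set
\[
x(\theta):=\tfrac12(e^\theta+\kappa e^{-\theta}),\qquad\phi(\theta):=\varphi(x(\theta)),\qquad\theta\in\R .
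\]
We have $k(-x)=-\overline{k(x)}$ and $k(x(\theta))=e^{\theta+i\pi/3}+\kappa e^{-\theta-i\pi/3}$, where $\theta>0$ if $\kappa=1$. Write $x=x(\theta_1)$, $y=x(\theta_2)$, $u=\theta_1-\theta_2$ and $v=\theta_1+\theta_2$. The factorization $(z+\kappa/z)-(w+\kappa/w)=(z-w)(1-\kappa/(zw))$ gives
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
&\kappa=1&\kappa=0&\kappa=-1\\\hline
\Gamma(x,y)&A(u)-A(v)&A(u)&A(u)+B(v)\\
\Gamma(x,-y)&B(u)-B(v)&B(u)&B(u)+A(v)
\end{array}
\]
with
\[
A(u):=\frac12\log\frac{\cosh u+\frac12}{\cosh u-1},\qquad B(u):=\frac12\log\frac{\cosh u+1}{\cosh u-\frac12}.
\]
Hence the contribution of $\varphi$ to $\pi^2\mathcal V$ is
\[
(2-|\kappa|)\iint_{\R^2}\phi'(\theta_1)\phi'(\theta_2)\,(A\pm B)(\theta_1-\theta_2)\,\dd\theta_1\dd\theta_2,
\]
with the sign $+$ for odd $\varphi$ and $-$ for even $\varphi$. The residue theorem gives
\[
\int_\R\frac{e^{i\xi u}\sin t}{\cosh u-\cos t}\,\dd u=2\pi\frac{\sinh((\pi-t)\xi)}{\sinh(\pi\xi)},\qquad 0<t<\pi.
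\]
Integrating over $t\in(0,2\pi/3)$ for $A$ and over $t\in(\pi/3,\pi)$ for $B$, we obtain
\[
\widehat{A\pm B}(\xi)=\frac{2\pi\sinh(\pi\xi/3)}{\xi\,(2\cosh(\pi\xi/3)\mp1)}\asymp\frac1{1+|\xi|}.
\]
If $\phi^{\rm o}$ and $\phi^{\rm e}$ correspond to $g_\alpha^{\rm o}$ and $g_\alpha^{\rm e}$, it follows that
\begin{equation}\label{Q}
\Var_\alpha(g)\asymp\mathcal Q(\phi^{\rm o})+\mathcal Q(\phi^{\rm e}),\qquad\mathcal Q(\phi):=\int_\R\frac{|\widehat{\phi'}(\xi)|^2}{1+|\xi|}\,\dd\xi\asymp\iint\frac{(\phi(\theta_1)-\phi(\theta_2))^2}{\sinh^2(u/2)}\,\dd\theta_1\dd\theta_2 .
\end{equation}
The last relation is Plancherel's theorem, since $\int(1-\cos\xi u)\sinh^{-2}(u/2)\,\dd u\asymp\xi^2/(1+|\xi|)$.

On the other hand, the substitutions $|x|=e^\theta$ and $x=\sinh\theta$ give
\begin{align*}
\hn{\phi(\log|x|)}&=\frac12\iint(\phi(\theta_1)-\phi(\theta_2))^2\Bigl(\frac1{\sinh^2(u/2)}+\frac1{\cosh^2(u/2)}\Bigr)\dd\theta_1\dd\theta_2,\\
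\hn{\phi(\arsinh x)}&=\frac14\iint(\phi(\theta_1)-\phi(\theta_2))^2\Bigl(\frac1{\sinh^2(u/2)}+\frac1{\cosh^2(v/2)}\Bigr)\dd\theta_1\dd\theta_2 .
\end{align*}
The first expression is $\asymp\mathcal Q(\phi)$. In the last term of the second, replace $\theta_2$ by $-\theta_2$. This shows that the second expression is $\asymp\mathcal Q(\phi)$ for even $\phi$, and $\asymp\mathcal Q(\phi)+\lVert\phi\rVert_2^2$ for odd $\phi$.

The two functions on the right of \eqref{norm+} and \eqref{norm-} are
\[
\phi^{\rm o}(\log|2x|),\ \ \phi^{\rm e}(\tfrac12\log|4x|)\quad\text{if }\kappa=0,\qquad\quad\phi^{\rm o}(\arsinh x),\ \ \phi^{\rm e}(\tfrac12\arsinh2x)\quad\text{if }\kappa=\pm1 .
\]
The $\dot H^{1/2}$ seminorm is dilation invariant, and $\mathcal Q(\phi(\cdot/2))\asymp\mathcal Q(\phi)$. For $\kappa=1$, both $\phi^{\rm o}$ and $\phi^{\rm e}$ are even. For $\kappa=-1$, the function $\phi^{\rm e}$ is even and $\phi^{\rm o}$ is odd, and $\lVert\phi^{\rm o}\rVert_2^2$ is the integral in \eqref{norm-}. Thus \eqref{Q} implies \eqref{norm+} and \eqref{norm-}. This completes the proof of Proposition \ref{prop:form}, and with it the proofs of Theorems \ref{th:main} and \ref{th:norm}.\qed

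\begin{proof}[Proof of Remark \ref{rem:corr}]
Let $\kappa=-1$ and $\supp\phi^{\rm o}\subset[-R,R]$. Restricting the double integral in \eqref{Q} to $\theta_2\in[R,R+1]$ gives $\lVert\phi^{\rm o}\rVert_2^2\le C_R\mathcal Q(\phi^{\rm o})$. Hence the integral in \eqref{norm-} can be dropped at the cost of a constant depending on $R$.

For the second claim, fix an odd non-zero $\phi\in C_c^\infty(\R)$ and define $g\in C_c^\infty(\R)$ by $g(\alpha\sinh3\theta)=\phi(\theta/R)$. Then $\phi^{\rm o}=\phi(\cdot/R)$ and $\phi^{\rm e}=0$. As $R\to\infty$, the variance is $\OO(1/R)$ by \eqref{Q}, whereas $\hn{g^{\rm o}_\alpha}\gtrsim\lVert\phi^{\rm o}\rVert_2^2\sim R$.
\end{proof}

\end{document}
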